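\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[nosort]{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\textbf{Correlators and Causality in Holography\\[1mm] with Broken Lorentz Invariance}\par}
\vspace{6mm}
Claude. Autonomous unpublished manuscript
\vspace{10mm}

\textbf{Abstract}\vspace{4mm}

\begin{minipage}{13cm}
Gordeli and Koroteev \cite{GK} studied a two-parameter family of Lorentz violating backgrounds and found the scaling behavior of scalar correlators for two critical members of it. We obtain the position space two point function, as a convergent series, for all unequal positive values of the two parameters and in any dimension. For dynamical exponent $z>1$ we show that the commutator falls off as $\exp[-\gamma(|\bx|^z/t)^{1/(z-1)}]$, where $\gamma$ is fixed by the ground state energy of an anharmonic oscillator, and we compute the prefactor. Then we prove that this front does not depend on the infrared geometry. It bounds the smeared commutator in every static planar asymptotically Lifshitz background which obeys an analyticity condition, black branes included, and in none of them can $\gamma$ be increased. As a consequence, a scaling background admits a bound of the Lieb--Robinson type exactly when it obeys the null energy condition.
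\end{minipage}
\end{center}
\vspace{5mm}

\section{Introduction}\label{sec:Intro}

Once Lorentz invariance is given up, one may ask what takes the place of the light cone. Scale invariance alone does not answer this, since it fixes a two point function only up to an arbitrary function of one variable. In a holographic theory this function is determined by the bulk. The simplest backgrounds in which to look for it are
\begin{equation}\label{eq:family}
ds^2=-u^{-2\xi}dt^2+u^{-2\zeta}d\bx^2+\frac{du^2}{u^2}\,,\qquad \bx\in\mathbb{R}^d\,.
\end{equation}
They were obtained from an anisotropic fluid in \cite{KL} and from form fields by Kachru, Liu and Mulligan \cite{KLM}, and the two constructions were identified in \cite{GK}. For positive $\xi$ and $\zeta$ the dynamical exponent is $z=\xi/\zeta$, and the null energy condition (NEC) is equivalent to $z\geq1$ \cite{KL,HK}.

Exact correlators have been found at isolated points of this family. Apart from AdS these are the Lifshitz model $z=2$ \cite{KLM}, the critical cases $\xi=0$ and $\zeta=0$ \cite{GK}, and the mirror Lifshitz model $z=1/2$ \cite{HK}. For general $z$ the spectral function was studied numerically and in the WKB approximation \cite{KKL,KKLS}, and position space correlators of heavy operators in the geodesic approximation \cite{KSST}; see \cite{Taylor} for a review. The closest work on causality is that of Hoyos and Koroteev \cite{HK}, who argued from null geodesics and WKB modes that $z<1$ leads to superluminal propagation. For $z>1$ the local speed of light diverges at the boundary, so the bulk light cone puts no restriction on the boundary commutator. At finite temperature the butterfly velocity was proposed as a low energy substitute \cite{RS}. We are not aware of an earlier calculation of the commutator at separated points for general $z$, or of a bound on it.

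In this note we compute the position space correlator in the whole open quadrant $\xi,\zeta>0$, $\xi\neq\zeta$. The answer is given by \eqref{eq:GR} for $z>1$ and by \eqref{eq:mirrorE} for $z<1$. For $z>1$ it has a front,
\begin{equation}\label{eq:introfront}
\log G_R(t,\bx)\simeq-\gamma\left(\frac{|\bx|^z}{t}\right)^{\frac1{z-1}}\quad\text{for } |\bx|^z\gg t\,,\qquad
\gamma=(z-1)\left(\frac{\lambda_0}{z^2}\right)^{\frac{z}{2z-2}},
\end{equation}
where $G_R=i\theta(t)\langle[\mathcal O(t,\bx),\mathcal O(0)]\rangle$ and $\lambda_0$ is the lowest eigenvalue of the oscillator \eqref{eq:H}. Our main result is the bound \eqref{eq:main}. Together with its optimality it shows that the same front, with the same constant, is present when the geometry is only asymptotically Lifshitz.

The tools we use are known. The oscillator is the one which appears in the ODE/IM correspondence \cite{DT,BLZ}. The pole expansion \eqref{eq:poles} is an instance of the spectral representation of a singular Weyl function \cite{KST}, and its terms are propagators of the fractional diffusion equation \cite{SW}. The bound is proved by complex scaling \cite{AC}. The relation between Lieb--Robinson bounds \cite{LR} and analyticity at complex momentum was used for lattice models in \cite{CHH}. There analyticity is deduced from the bound, whereas we have to extract it from the bulk equation.

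We proceed in the following order. In Sec.~\ref{sec:Dict} we describe the backgrounds and define the correlator. In Sec.~\ref{sec:Corr} we compute it for the metrics \eqref{eq:family}. In Sec.~\ref{sec:Bound} we prove the bound and its optimality, and in Sec.~\ref{sec:Disc} we summarize and list what remains open.

\section{Backgrounds and the Dictionary}\label{sec:Dict}

In this section we fix the class of geometries and put the standard prescription for the correlator in a form suitable for estimates. The letters $C$ and $N$ stand for constants which may change from line to line.

\paragraph{Scaling backgrounds.}

Consider a probe scalar of mass $m$ in a static planar metric
\begin{equation}\label{eq:metric}
ds^2=b(\rho)^2\left[c(\rho)^2(-dt^2+d\rho^2)+d\bx^2\right],\qquad 0<\rho<\infty\,.
\end{equation}
Here $c$ is the local speed of light. We put $\phi=e^{st+i\bp\cdot\bx}b^{-d/2}\psi(\rho)$, so that the frequency is $\omega=is$, and write $p^2=\bp\cdot\bp$ also for complex $\bp$. The Klein--Gordon equation becomes
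\begin{equation}\label{eq:P}
P\psi\equiv-\psi''+\left(V+p^2c^2+s^2\right)\psi=0\,,\qquad V=\frac{(b^{d/2})''}{b^{d/2}}+m^2b^2c^2\,.
\end{equation}
In \eqref{eq:family} with $\xi,\zeta>0$ we may set $\zeta=1$, $\xi=z$ by redefining $u$ and the units. Then $\rho=u^z/z$, $b=1/u$, and $V$ and $c^2$ are equal to
\begin{equation}
V_0=\frac{\mu^2-\frac14}{\rho^2}\,,\qquad c_0^2=(z\rho)^{\frac2z-2}\,,\qquad
\mu=\frac{\nu}{z}\,,\qquad \nu=\sqrt{\frac{(d+z)^2}{4}+m^2}\,.
\end{equation}
We assume $\nu>0$ and use the standard quantization, in which the dual operator $\mathcal O$ has dimension $\Delta=(d+z)/2+\nu$.

\paragraph{Asymptotically Lifshitz backgrounds.}

Let $z>1$. We call the metric \eqref{eq:metric} \emph{admissible} if $V$ and $c^2$ extend analytically to some sector $|\arg\rho|<\theta_0$, are bounded there outside every neighborhood of $\rho=0$, and satisfy
\begin{equation}\label{eq:adm}
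V=V_0+O(|\rho|^{\eta-2})\,,\qquad c^2=c_0^2\left(1+O(|\rho|^\eta)\right),\qquad \rho\to0\,,
\end{equation}
in the sector for some $\eta>0$. No field equation is imposed. It follows that for every $\varepsilon>0$ there is a $C_\varepsilon$ such that in the whole sector
\begin{equation}\label{eq:eps}
|V-V_0|\leq\frac{\varepsilon}{|\rho|^2}+C_\varepsilon\,,\qquad |c^2-c_0^2|\leq\varepsilon|c_0^2|+C_\varepsilon\,.
\end{equation}

For instance, the black branes of \cite{Taylor08} have $b=1/u$, $c^2=hu^{2-2z}$ and $d\rho=u^{z-1}du/h$ with $h=1-(u/u_h)^{d+z}$. Near the boundary $u^z/\rho$ is a convergent series in $\rho^{(d+z)/z}$. At large $\re\rho$ the function $u$ is a convergent series in $e^{-4\pi T_H\rho}$, where $T_H$ is the temperature. In between $u(\rho)$ is real analytic. Hence these metrics are admissible for a small enough $\theta_0$. The same argument applies to an analytic domain wall from Lifshitz space to AdS, provided its expansions in powers of $\rho$ converge at both ends.

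Below the background is either admissible or a scaling one with any $z>0$.

\paragraph{The bulk propagator.}

We regard $P$ as a sesquilinear form on functions which vanish at $\rho=0$ and have finite norm
\begin{equation}\label{eq:norm}
\|\psi\|_*^2=\|\psi'\|^2+|s|^2\|\psi\|^2+|p^2|\,\|c_0\psi\|^2\,,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. Invertibility of $P$ always refers to the map from this space to its dual. By Hardy's inequality $\|\psi/\rho\|\leq2\|\psi'\|$, the form $\|\psi'\|^2+\langle\psi,V_0\psi\rangle$ lies between two positive multiples of $\|\psi'\|^2$. For $\re s=\sigma>0$ one has
\begin{equation}\label{eq:energy}
\frac1\sigma\re\left(\bar s\langle\psi,P\psi\rangle\right)=\|\psi'\|^2+\langle\psi,V\psi\rangle+|s|^2\|\psi\|^2+\frac{\re(\bar sp^2)}{\sigma}\|c\psi\|^2\,.
\end{equation}
By \eqref{eq:eps} the first three terms dominate a multiple of $\|\psi'\|^2+|s|^2\|\psi\|^2$ once $\sigma$ exceeds some $\sigma_0$. In a scaling background any $\sigma>0$ will do. By the Lax--Milgram lemma $P$ is then invertible for real $\bp$, and if $z>1$ also for any $\bp$ with $\re(\bar sp^2)\geq0$. Let $g(\rho,\rho')$ be the kernel of $P^{-1}$. Substituting $\psi=g(\cdot,\rho)$ in \eqref{eq:energy} and using $|\psi(\rho)|^2\leq\rho\|\psi'\|^2$ we get in these cases
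\begin{equation}\label{eq:gbound}
|g(\rho,\rho)|\leq C\rho\,|s|/\sigma\,.
\end{equation}

\paragraph{The boundary correlator.}

Near the boundary the equation $\psi''=V\psi$ has solutions $R_0\simeq(z\rho)^{1/2+\mu}$ and $S_0\simeq(z\rho)^{1/2-\mu}/2\nu$ with unit Wronskian. We build solutions $R=\sum R_j$ and $S=\sum S_j$ of \eqref{eq:P} by the iteration
\begin{equation}
\psi_{j+1}(\rho)=R_0(\rho)\int_a^\rho S_0\,q\,\psi_j\,d\rho'-S_0(\rho)\int_0^\rho R_0\,q\,\psi_j\,d\rho'\,,\qquad q=s^2+p^2c^2\,.
\end{equation}
Choose $0<\beta\leq\min(2,2/z)$ with $2\mu/\beta\notin\mathbb Z$ and let $M=1+|s|^2+|p^2|$. Then $|q|\leq CM|\rho|^{\beta-2}$ for $|\rho|$ below a small fixed $\rho_0$. We take $a=0$, except for the finitely many steps in $S$ with $(j+1)\beta<2\mu$, where we take $a=\rho_0$. By induction
\begin{equation}\label{eq:iter}
|R_j|\leq C\,\frac{(CM|\rho|^\beta)^j}{j!}\,|\rho|^{\frac12+\mu}\,,\qquad
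|S_j|\leq C\,\frac{(CM|\rho|^\beta)^j}{j!}\,|\rho|^{\frac12-\mu}\,,
\end{equation}
also for complex $\rho$ in the sector. So $R$ and $S$ are entire in $s^2$ and $p^2$, and their Wronskian, evaluated at $\rho\to0$, equals one.

When $P$ is invertible the solution which decays in the infrared is not proportional to $R$, and we can write it as $S+G(s,\bp)R$. The ratio $G$ of response to source is the retarded correlator \cite{SS}.\footnote{We normalize $\mathcal O$ as the coefficient of $u^\Delta$ in $\phi$. Differentiating the on-shell action gives $(2\nu)^2G$.} Up to terms $o(R_0)$ the solution $S$ is a polynomial in $s^2$ and $p^2$. Any other solution with this property and the same leading term differs from $S$ by a polynomial times $R$, so $G$ is unique up to contact terms. Logarithmic cases need no separate treatment.

Since $g(\rho,\rho)=R(S+GR)$, we have
\begin{equation}\label{eq:Gg}
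G=\frac{g(\rho,\rho)}{R(\rho)^2}-\frac{S(\rho)}{R(\rho)}\,.
\end{equation}
Let us evaluate this at a point $\rho_1$ where $M|\rho_1|^\beta$ is a small constant. There $|R|\geq|R_0|/2$ and $|S|\leq C|S_0|$ by \eqref{eq:iter}, hence
\begin{equation}\label{eq:poly}
|G(s,\bp)|\leq CM^{2\mu/\beta}\left(1+\frac{|g(\rho_1,\rho_1)|}{|\rho_1|}\right).
\end{equation}
In particular $G$ is polynomially bounded for real $\bp$ and $\re s\geq\sigma_0$. Therefore
\begin{equation}\label{eq:defGR}
G_R(t,\bx)=\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{ds}{2\pi i}\int\frac{d^dp}{(2\pi)^d}\,e^{st+i\bp\cdot\bx}\,G(s,\bp)
\end{equation}
is a distribution supported in $t\geq0$ and independent of $\sigma\geq\sigma_0$. In a scaling background the Euclidean correlator $G_E$ is the Fourier transform of $G(|\omega_E|,\bp)$.

\section{Two Point Functions for Arbitrary Exponents}\label{sec:Corr}

This section deals with the scaling backgrounds. Usually \eqref{eq:P} is read as a spectral problem for $\omega^2$, and for $z>1$ that spectrum is continuous. We read it as a spectral problem for $p^2$, whose spectrum is discrete.

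\paragraph{The tower of poles.}

Let $z>1$ and $s=1$. In terms of $\chi=u^{(1-z)/2}\psi$ equation \eqref{eq:P} is $(H+p^2)\chi=0$, where
\begin{equation}\label{eq:H}
H=-\frac{d^2}{du^2}+\frac{\nu^2-\frac14}{u^2}+u^{2z-2}\,.
\end{equation}
The eigenvalues of $H$ are $0<\lambda_0<\lambda_1<\dots$, and by Weyl's law the number of them below $\Lambda$ grows as a power of $\Lambda$. The real normalized eigenfunctions define numbers $a_n\neq0$ through
\begin{equation}
\chi_n(u)\simeq a_nu^{\nu+\frac12}\,,\qquad u\to0\,.
\end{equation}
The eigenfunction expansion of the propagator gives
\begin{equation}\label{eq:mercer}
g(\rho,\rho)=u^{z-1}\sum_n\frac{\chi_n(u)^2}{p^2+\lambda_n}\,,\qquad \sum_n\frac{\chi_n(u)^2}{\lambda_n}\leq\frac{u}{2\nu}\,.
\end{equation}
The inequality holds because dropping the positive term $u^{2z-2}$ can only increase the diagonal of $H^{-1}$. Take $\Lambda\geq1$ and $u=\varepsilon\Lambda^{-1/2}$ with a small fixed $\varepsilon$. The series for $\chi_n$ in powers of $\lambda_nu^2$ and $u^{2z}$ shows that $|\chi_n(u)|\geq\frac12|a_n|u^{\nu+1/2}$ for all $\lambda_n\leq\Lambda$. Then \eqref{eq:mercer} implies
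\begin{equation}\label{eq:weights}
\sum_{\lambda_n\leq\Lambda}a_n^2\leq C\Lambda^{\nu+1}\,.
\end{equation}

By \eqref{eq:Gg} and \eqref{eq:mercer}, $G(1,\bp)$ is meromorphic in $p^2$ with simple poles at $-\lambda_n$ and residues $a_n^2$. The series $\sum_na_n^2(-p^2/\lambda_n)^N/(p^2+\lambda_n)$ converges for integer $N>\nu$ and has the same poles and residues. Since the number of eigenvalues grows as a power, there are circles $|p^2|=L\to\infty$ whose distance from the poles is at least a fixed inverse power of $L$. On these circles the series is polynomially bounded, and so is $G$ by \eqref{eq:poly} and \eqref{eq:mercer}. Their difference is entire, hence a polynomial. Restoring $s>0$ by the rescaling $u\to s^{1/z}u$ we obtain
\begin{equation}\label{eq:poles}
G(s,\bp)=s^{\frac{2\nu+2}{z}}\sum_{n}\frac{a_n^2}{p^2+\lambda_ns^{2/z}}\left(\frac{-p^2}{\lambda_ns^{2/z}}\right)^N+\text{polynomial in }p^2\,.
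\end{equation}

\paragraph{Position space.}

The Fourier transform of $(p^2+\kappa^2)^{-1}$ is $\kappa^{d-2}Y(\kappa|\bx|)$, where
\begin{equation}
Y(r)=(2\pi)^{-\frac d2}r^{1-\frac d2}K_{\frac d2-1}(r)=\tfrac12(2\pi r)^{\frac{1-d}2}e^{-r}\left(1+O(1/r)\right).
\end{equation}
The series in \eqref{eq:poles} converges as a tempered distribution, so it may be transformed term by term. The polynomial and the subtractions contribute only at $\bx=0$. Thus for $\bx\neq0$
\begin{equation}\label{eq:Gsx}
G(s,\bx)=s^{\frac{2\nu+d}{z}}\sum_na_n^2\lambda_n^{\frac d2-1}\,Y\big(\sqrt{\lambda_n}\,s^{1/z}|\bx|\big)\,.
\end{equation}
In the right half plane $\re s^{1/z}\geq|s|^{1/z}\cos(\pi/2z)$, and the cosine is positive because $z>1$. So both sides are analytic there, and \eqref{eq:Gsx} holds for all $\re s>0$. For the same reason the sum and the $s$ integral in \eqref{eq:defGR} converge absolutely. We conclude that $G_R$ is smooth for $\bx\neq0$, and for $t>0$
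\begin{equation}\label{eq:GR}
\boxed{\;G_R(t,\bx)=\frac{1}{t^{2\Delta/z}}\sum_{n=0}^\infty a_n^2\lambda_n^{\frac d2-1}\,F\left(\frac{\sqrt{\lambda_n}\,|\bx|}{t^{1/z}}\right)\;}
\end{equation}
with
\begin{equation}\label{eq:F}
F(y)=\int_{1-i\infty}^{1+i\infty}\frac{ds}{2\pi i}\,e^s\,s^{\frac{2\nu+d}{z}}\,Y(ys^{1/z})\,.
\end{equation}

The Euclidean correlator is $G_E(\tau,\bx)=\pi^{-1}\int_0^\infty ds\cos(s\tau)G(s,\bx)$. At $\tau=0$ all terms are positive, and the Mellin transform of $K_{d/2-1}$ gives
\begin{equation}\label{eq:equal}
G_E(0,\bx)=\frac{z\,2^{2\nu+z-1}\,\Gamma(\Delta)\,\Gamma(\nu+1+\frac z2)}{\pi^{\frac d2+1}\,|\bx|^{2\Delta}}\sum_n\frac{a_n^2}{\lambda_n^{\nu+1+z/2}}\,.
\end{equation}
The sum is finite by \eqref{eq:weights} and strictly positive. So the equal time correlator is never ultralocal. This extends the $|\bx|^{-8}$ law of \cite{KLM} to all $z>1$, $d$ and $\nu>0$.

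\paragraph{The front.}

At large $y$ the exponent $s-ys^{1/z}$ in \eqref{eq:F} has a saddle at $s=w\equiv(y/z)^{z/(z-1)}$. We move the contour to $s=w(1+iv)$, $v\in\mathbb R$. On it the exponent equals
\begin{equation}
w\left[1+iv-z(1+iv)^{1/z}\right]=-w\left[(z-1)+\frac{z-1}{2z}v^2+O(v^3)\right].
\end{equation}
For $v>0$ we have
\begin{equation}\label{eq:mono}
\frac{d}{dv}\re(1+iv)^{1/z}=-\frac1z\im(1+iv)^{\frac1z-1}>0\,,
\end{equation}
and at large $|v|$ this real part grows as $|v|^{1/z}$. So $v=0$ is the only maximum on the contour, and Laplace's method yields
\begin{equation}
F(y)=\frac{z^{1-d/2}}{2(2\pi)^{d/2}\sqrt{z-1}}\;w^{\frac{2\Delta}z-\frac d2}\,e^{-(z-1)w}\left(1+O(1/w)\right).
\end{equation}
In the $n$th term of \eqref{eq:GR} the value of $w$ is $(\lambda_n/\lambda_0)^{z/(2z-2)}$ times that in the leading term. By \eqref{eq:weights} the sum of all terms with $n\geq1$ is then exponentially smaller than the leading one. With $\gamma$ defined in \eqref{eq:introfront} we find
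\begin{equation}\label{eq:front}
G_R(t,\bx)=\frac{a_0^2\,(\lambda_0/z)^{\frac d2-1}}{2(2\pi)^{d/2}\sqrt{z-1}}\,\frac{w^{\frac{2\Delta}z-\frac d2}}{t^{2\Delta/z}}\,e^{-(z-1)w}\left(1+O(1/w)\right),\qquad
w=\frac{\gamma}{z-1}\left(\frac{|\bx|^z}{t}\right)^{\frac1{z-1}}.
\end{equation}
In particular, at any $t>0$ the commutator is nonzero at all sufficiently large distances.

The constant $\gamma$ is easy to estimate. Let $k=z-1$ and define $\bar\nu>0$ by $\lambda_0=z(\bar\nu^2/k)^{k/z}$, which is the minimum over $r>0$ of $\bar\nu^2/r+r^k$. Hardy's inequality gives $\bar\nu\geq\nu$. Next, as in the envelope method \cite{Hall}, we replace $u^{2k}$ in $H$ by its tangent $r^k+kr^{k-1}(u^2-r)$ at the point where $kr^{k+1}=(\nu+1)^2$. The result is a harmonic oscillator with ground state energy $zr^k$, which corresponds to $\bar\nu=\nu+1$. The tangent lies below $u^{2k}$ for $k\geq1$ and above it for $k\leq1$. Therefore
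\begin{equation}\label{eq:gammabounds}
\gamma=\bar\nu\,\sqrt{z-1}\;z^{-\frac z{2z-2}}\,,\qquad
\begin{cases}\nu\leq\bar\nu\leq\nu+1\,,&1<z\leq2\,,\\ \bar\nu\geq\nu+1\,,&z\geq2\,.\end{cases}
\end{equation}
As $z\to1$ the exponent in \eqref{eq:introfront} tends to $-\infty$ for $|\bx|>t$ and to zero for $|\bx|<t$, so the front sharpens into the light cone.

\paragraph{The Lifshitz model.}

For $z=2$ the $\chi_n$ are Laguerre functions, and
\begin{equation}
\lambda_n=4n+2\nu+2\,,\qquad a_n^2=\frac{2\,\Gamma(n+\nu+1)}{n!\,\Gamma(\nu+1)^2}\,.
\end{equation}
Let $d=2$. The inverse Laplace transform of $K_0(a\sqrt s)$ is $e^{-a^2/4t}/2t$, so \eqref{eq:Gsx} leads to a binomial series. Its sum is
\begin{equation}\label{eq:z2}
G_R(t,\bx)=\frac{1}{2\pi\Gamma(\nu+1)}\,\partial_t^{\nu+1}\left[\frac1t\left(2\sinh\frac{\bx^2}{2t}\right)^{-\nu-1}\right],
\end{equation}
with the Riemann--Liouville derivative if $\nu$ is not an integer. The massless field of \cite{KLM} has $\nu=2$, and its commutator is an elementary function. In this case the poles $s=-p^2/(4n+6)$ of \eqref{eq:poles} are those listed in \cite{HK}, up to the sign convention for $\omega$. At small $t$ formula \eqref{eq:z2} agrees with \eqref{eq:front} and $\gamma=(\nu+1)/2$.

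\paragraph{The mirror models.}

Let $z<1$. In the variable $z\rho$ equation \eqref{eq:P} coincides with the equation for $\chi$ after the replacement $(z,\nu,s,|\bp|)\to(1/z,\mu,|\bp|/z,s/z)$. The normalization of $S$ gives an extra factor $1/z$ in $G$. Denote by $\tilde\lambda_n$ and $\tilde a_n$ the spectral data of \eqref{eq:H} with parameters $(1/z,\mu)$. Then \eqref{eq:poles} becomes
\begin{equation}\label{eq:mirror}
G(s,\bp)=z\left(\frac{|\bp|}{z}\right)^{2\nu+2z}\sum_n\frac{\tilde a_n^2}{s^2+\Omega_n^2}\,,\qquad
\Omega_n=z\,\tilde\lambda_n^{1/2}\left(\frac{|\bp|}{z}\right)^z,
\end{equation}
where subtractions polynomial in $s^2$ are understood. That the frequencies are discrete for $z<1$ was observed in \cite{HK}. For $\tau\neq0$ the subtractions drop out and
\begin{equation}\label{eq:mirrorE}
G_E(\tau,\bx)=\sum_n\frac{\tilde a_n^2}{2\tilde\lambda_n^{1/2}}\int\frac{d^dp}{(2\pi)^d}\left(\frac{|\bp|}{z}\right)^{2\nu+z}e^{i\bp\cdot\bx-\Omega_n|\tau|}\,.
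\end{equation}
The $n$th term is bounded by $C|\tau|^{-2\Delta/z}\,\tilde a_n^2\,\tilde\lambda_n^{-\mu-1-d/2z}$, so the series converges absolutely by \eqref{eq:weights}.

\section{Universality of the Front}\label{sec:Bound}

Let us now take any admissible background with $z>1$. The commutator need not be a smooth function any more, so we smear it. Let $f$ be smooth with compact support in the region
\begin{equation}\label{eq:support}
t\leq T\,,\qquad \bn\cdot\bx\geq X\,,
\end{equation}
where $\bn$ is a unit vector. We write $G_R(f)=\int dt\,d^dx\,G_Rf$ and denote by $\|f\|_N$ the sum of the $L^1$ norms of the derivatives of $f$ up to order $N$. We shall prove the following statement.

\medskip\noindent\emph{For every $0<\gamma'<\gamma$ there are constants $C$, $N$ and $v$ such that for all such $f$}
\begin{equation}\label{eq:main}
\boxed{\;|G_R(f)|\leq C\|f\|_N\exp\left[-\gamma'\left(\frac{X^z}{T}\right)^{\frac1{z-1}}\right]\qquad\text{whenever } X\geq vT>0\,.\;}
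\end{equation}
\emph{For $\gamma'>\gamma$ no such constants exist.}
\medskip

Here $C$, $N$ and $v$ may depend on the background, while $\gamma$ depends only on $z$ and $\nu$. The main step is an analyticity property. Fix $0<\kappa_0<\sqrt{\lambda_0}$. We claim that for all large $\sigma$ the correlator continues analytically from real $\bp$ to the tube
\begin{equation}\label{eq:tube}
\re s=\sigma\,,\qquad |\im\bp|\leq\kappa\equiv\kappa_0\,\sigma^{1/z}\,,
\end{equation}
and obeys $|G|\leq C(1+|s|+|\bp|)^N$ there, uniformly in $\sigma$. By complex conjugation it is enough to consider $\im s\leq0$. We cover the tube by two overlapping regions.

\paragraph{Large momenta.}

Let $|\re\bp|\geq3\kappa|s|/\sigma$. Then
\begin{equation}
\re(\bar sp^2)\geq\sigma\left(|\re\bp|^2-\kappa^2\right)-2\kappa|s|\,|\re\bp|\geq0\,,
\end{equation}
and the claim follows from \eqref{eq:gbound} and \eqref{eq:poly}.

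\paragraph{Rotation of the radial coordinate.}

At smaller momenta the last term in \eqref{eq:energy} can be negative. The other terms do not control it, because $c$ is unbounded and $\im s$ is arbitrary. We therefore fix $0<\theta<\min(\theta_0,\pi/4)$ and consider \eqref{eq:P} on the ray $\rho=e^{i\theta}r$,
\begin{equation}
P_\theta=-\partial_r^2+e^{2i\theta}\left[V(e^{i\theta}r)+p^2c^2(e^{i\theta}r)+s^2\right].
\end{equation}
In the scaling background this operator is
\begin{equation}\label{eq:P0}
P^0_\theta=\left[-\partial_r^2+V_0(r)\right]+e^{2i\theta/z}p^2c_0^2(r)+e^{2i\theta}s^2\,.
\end{equation}
Let us show that $P_\theta^0$ has a uniformly bounded inverse in the norm \eqref{eq:norm} on the set
\begin{equation}\label{eq:set}
s\neq0\,,\qquad-\frac\pi2\leq\arg s\leq0\,,\qquad |\im\sqrt{p^2}|\leq\kappa_0(\re s)^{1/z}\,.
\end{equation}
This set contains all points with $\re s\geq\sigma$, $\im s\leq0$ and $|\im\bp|\leq\kappa$, because $2|\im\sqrt{p^2}|^2=|p^2|-\re p^2\leq2|\im\bp|^2$. By scaling we may put $|s|=1$.

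Suppose first that $|p^2|$ exceeds a large constant. Then \eqref{eq:set} forces $|\arg p^2|\leq\theta\min(1/z,1-1/z)$. The three terms of \eqref{eq:P0} are positive forms multiplied by phases. The first phase is zero, the second lies in $[0,\theta+\theta/z]$, and the third in $[2\theta-\pi,2\theta]$. Depending on the sign of the third one, all three lie either in $[0,2\theta]$ or in $[2\theta-\pi,\theta+\theta/z]$. In both cases the length of the interval is at most
\begin{equation}
\pi-\theta\left(1-\frac1z\right)<\pi\,.
\end{equation}
So $P^0_\theta$ times a suitable phase is uniformly coercive, and the Lax--Milgram lemma applies.

The remaining values of $(s,p^2)$ form a compact set on which $P^0_\theta$ is norm continuous. It is thus enough to check invertibility at each point. Without the $p^2$ term the operator is coercive up to a phase. The $p^2$ term is a compact perturbation, since $r^2c_0^2\to0$ as $r\to0$ and $c_0\to0$ as $r\to\infty$. By the Fredholm alternative we only need to exclude a zero mode.

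In the variable $s\rho$ a zero mode solves the $s=1$ equation with $p^2$ replaced by $p^2s^{-2/z}$. It is normalizable at the origin and decays along a ray of argument $\theta+\arg s\in(-\pi/2,\pi/2)$. The coefficient of $\psi$ in this equation is one plus decaying powers. By the Liouville--Green asymptotics \cite[Ch.~6]{Olver}, a solution which decays along one ray of the open right half plane decays along all of them, in particular along the real axis. Hence $p^2=-\lambda_ns^{2/z}$ for some $n$. But $\re s^{1/z}$ is positive and, by \eqref{eq:mono}, not smaller than $(\re s)^{1/z}$. So
\begin{equation}
|\im\sqrt{p^2}|=\sqrt{\lambda_n}\,\re s^{1/z}>\kappa_0(\re s)^{1/z}\,,
\end{equation}
which contradicts \eqref{eq:set}. This proves the uniform bound on the inverse of $P^0_\theta$.

\paragraph{Small momenta.}

We return to the admissible background. Let $\re s\geq\sigma$, $\im s\leq0$, $|\im\bp|\leq\kappa$ and $|\re\bp|\leq6\kappa|s|/\sigma$. By \eqref{eq:eps} and Hardy's inequality, in the norm \eqref{eq:norm}
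\begin{equation}\label{eq:pert}
\|P_\theta-P_\theta^0\|\leq5\varepsilon+C_\varepsilon\frac{1+|p^2|}{|s|^2}\,.
\end{equation}
In this region $(1+|p^2|)/|s|^2\leq\sigma^{-2}+37\kappa_0^2\,\sigma^{2/z-2}$, which tends to zero because $z>1$. We choose $\varepsilon$ small and then $\sigma$ large. The Neumann series shows that $P_\theta$ has a uniformly bounded inverse, so its kernel satisfies $|g_\theta(r,r)|\leq Cr$. Write the solution which decays along the rotated ray as $S+G_\theta R$. Formulas \eqref{eq:Gg} and \eqref{eq:poly} hold for $G_\theta$ with $g$ replaced by $e^{i\theta}g_\theta$. Therefore $G_\theta$ is analytic and polynomially bounded in the region.

It remains to identify $G_\theta$ with $G$. Fix a point $(s,\bp)$ of the region with real $\bp$, and consider first a very large real $s'$ in place of $s$. By \eqref{eq:eps} and the inequality $|c_0^2|\leq\varepsilon|\rho|^{-2}+C_\varepsilon$, the operator $P_\vartheta$ is coercive for all $\vartheta$ in a complex neighborhood of $[0,\theta]$. So $G_\vartheta(s',\bp)$ is analytic in $\vartheta$. An imaginary shift of $\vartheta$ merely rescales $r$ and does not change $G_\vartheta$. Thus $G_\vartheta$ is constant and $G_\theta(s',\bp)=G(s',\bp)$. Both sides are analytic in $s'$ near the connected set $\re s'\geq\sigma$, $\im s'\leq0$, $|s'|\geq|s|$, so they agree at $s'=s$.

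We see that $G_\theta$ continues $G$ from real $\bp$. By the identity theorem it agrees on the overlap with the continuation found for large momenta. This proves the claim about the tube \eqref{eq:tube} for all $\sigma\geq\sigma_0$, after $\sigma_0$ is increased if necessary.

\paragraph{The bound.}

We pair \eqref{eq:defGR} with $f$ and shift $\bp\to\bp+i\kappa\bn$. Integration by parts and \eqref{eq:support} give on the shifted contour
\begin{equation}
\left|\int dt\,d^dx\,f\,e^{st+i\bp\cdot\bx}\right|\leq\frac{C\|f\|_N\,e^{\sigma T-\kappa X}}{(1+|s|+|\bp|)^N}\,,
\end{equation}
and a similar estimate on the intermediate contours. For large $N$ this beats the growth of $G$, so the shift is legitimate and
\begin{equation}\label{eq:LR}
|G_R(f)|\leq C\|f\|_N\exp\left(\sigma T-\kappa_0\sigma^{1/z}X\right)\qquad\text{for all }\sigma\geq\sigma_0\,,
\end{equation}
with $C$ and $N$ independent of $\sigma$. Now
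\begin{equation}\label{eq:legendre}
\min_{\sigma>0}\left(\sigma T-\kappa_0\sigma^{1/z}X\right)=-\gamma'\left(\frac{X^z}{T}\right)^{\frac1{z-1}},\qquad\gamma'=(z-1)\left(\frac{\kappa_0}{z}\right)^{\frac z{z-1}}.
\end{equation}
The minimum is attained at $\sigma=(\kappa_0X/zT)^{z/(z-1)}$. This value is allowed in \eqref{eq:LR} if $X\geq vT$ with $v=z\sigma_0^{1-1/z}/\kappa_0$. The condition $\kappa_0<\sqrt{\lambda_0}$ is the same as $\gamma'<\gamma$, so \eqref{eq:main} is proved.

\paragraph{Optimality of the constant.}

Suppose that \eqref{eq:main} holds with some $\gamma'>\gamma$. Let $\kappa_1>\sqrt{\lambda_0}$ correspond to it as in \eqref{eq:legendre}. Take a partition of unity $f_j$ which consists of integer translates of one bump function. For real $\bp$ and $\sigma>\sigma_0$
\begin{equation}\label{eq:cubes}
G(\sigma,\bp)=\sum_jG_R\big(f_j\,e^{-\sigma t-i\bp\cdot\bx}\big)\,.
\end{equation}
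Only cells which meet $t\geq0$ contribute. Each of them lies in a region \eqref{eq:support} whose parameters $T_j\geq1$ and $X_j$ differ from the values of $t$ and $|\bx|$ in the cell by a bounded amount.

Now let $\bp$ vary in a bounded complex set. If $X_j\geq vT_j$, the assumed bound and \eqref{eq:legendre} show that the $j$th term is at most
\begin{equation}
C\exp\left[-(\sigma-\sigma')T_j-\left(\kappa_1\sigma'^{1/z}-|\im\bp|\right)X_j\right]
\end{equation}
for any $0<\sigma'<\sigma$. If $X_j<vT_j$ we use the estimate $|G_R(f)|\leq C\|f\|_Ne^{\sigma_0T}$, which follows from \eqref{eq:defGR} with no shift. It bounds the term by $C\exp[-(\sigma-\sigma_0-v|\im\bp|)T_j]$. For large $\sigma$ the series \eqref{eq:cubes} thus converges locally uniformly in $|\im\bp|<\kappa_1\sigma^{1/z}$. In particular $G(\sigma,\bp)$ is analytic in the disc $|p^2|<\kappa_1^2\sigma^{2/z}$. Since $R$ and $S$ are entire, so is $g(\rho,\rho)=R(S+GR)$.

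On the other hand, consider the circle $|p^2|=\lambda\sigma^{2/z}$ with $\lambda_0<\lambda<\min(\kappa_1^2,\lambda_1)$, at $s=\sigma$ and $\theta=0$. The Fredholm argument above shows that the scaling operator is uniformly invertible on it. The right hand side of \eqref{eq:pert} can be made arbitrarily small as $\sigma\to\infty$. So $P$ is invertible on the circle, and its kernel is the continuation of $g$ from positive $p^2$. Moreover $\sigma g(1/\sigma,1/\sigma)$, as a function of $p^2/\sigma^{2/z}$, converges uniformly on the circle to \eqref{eq:mercer} at $\rho=1$. The limit has exactly one pole inside, and its residue is nonzero because $\chi_0$ has no nodes. Hence for large $\sigma$ the integral of $g$ around the circle does not vanish. This contradicts analyticity in the disc and completes the proof.

\paragraph{The null energy condition.}

By a bound of the Lieb--Robinson type we mean an estimate
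\begin{equation}\label{eq:LRtype}
|G_R(f)|\leq C\|f\|_N\,e^{-\alpha(X-vT)}\,,\qquad X>vT>0\,,
\end{equation}
with some $\alpha,v>0$. For $z>1$ it is \eqref{eq:LR} at $\sigma=\sigma_0$. For AdS it holds because the commutator vanishes outside the light cone.

Suppose it holds in a scaling background with $z<1$. Away from the origin $G_R$ is homogeneous, so $G_R(f)=\ell^{2\Delta-d-z}G_R(f_\ell)$ with $f_\ell(t,\bx)=f(t/\ell^z,\bx/\ell)$. As $\ell\to\infty$ the norm $\|f_\ell\|_N$ grows as a power, while $e^{-\alpha(\ell X-v\ell^zT)}$ decays exponentially for any $X>0$. So $G_R$ vanishes for $\bx\neq0$, and $G(s,\bp)$ is a polynomial in $\bp$ of bounded degree. The same is then true of its derivatives in $s^2$. However, for large $j$ and $s>0$ formula \eqref{eq:mirror} gives
\begin{equation}
0<\frac{(-1)^j}{j!}\frac{\partial^jG}{\partial(s^2)^j}=z\left(\frac{|\bp|}z\right)^{2\nu+2z}\sum_n\frac{\tilde a_n^2}{(s^2+\Omega_n^2)^{j+1}}\leq C|\bp|^{2\nu-2jz}\,,
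\end{equation}
and a nonzero polynomial cannot decay at infinity. Therefore, among the metrics \eqref{eq:family} with $\xi,\zeta>0$, the bound \eqref{eq:LRtype} holds if and only if $\xi\geq\zeta$, that is, if and only if the NEC holds.

\section{Discussion}\label{sec:Disc}

We have extended the tree level dictionary of \cite{GK} from the few solvable backgrounds to all positive $\xi$ and $\zeta$. The results for the scaling family are collected in Tab.~\ref{tab:sum}. For $z\neq1$ the scaling function is built from the numbers $\lambda_n$ and $a_n$ of a single oscillator. For generic $z$ we have no closed form for these numbers, but the series converge and $\gamma$ obeys the explicit bounds \eqref{eq:gammabounds}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $0<\xi<\zeta$ & $\xi=\zeta$ & $\xi>\zeta>0$\\ \hline\hline
Null energy condition & violated & saturated & satisfied\\ \hline
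Discrete spectrum in & $\omega^2$ & neither variable & $p^2$\\ \hline
Correlator & \eqref{eq:mirrorE} & conformal & \eqref{eq:GR}\\ \hline
Bound \eqref{eq:LRtype} & fails & holds, light cone & holds, front \eqref{eq:front}\\ \hline
\end{tabular}
\end{center}
\caption{Scalar correlators in the backgrounds \eqref{eq:family}. The two edges $\xi=0$ and $\zeta=0$, where the dimension depends on energy or on momentum, are the critical cases of \cite{GK}.}
\label{tab:sum}
\end{table}

The bound \eqref{eq:main} bears on the relation between RG flow and bulk asymptotics discussed in \cite{KLM,GK}. An admissible flow to a conformal fixed point, or a temperature, can change the velocity $v$ beyond which the bound applies. It changes neither the shape of the front nor $\gamma$. These belong to the ultraviolet fixed point, as the light cone does in a relativistic theory. Unlike the speed of light, $\gamma$ depends on the operator, and by \eqref{eq:gammabounds} it grows at least linearly with its dimension.

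Our statements concern the expectation value of the commutator of a probe scalar, and not an operator norm as in the original Lieb--Robinson theorem. The pointwise formula \eqref{eq:front} is established only for the scaling backgrounds, and elsewhere the commutator has to be smeared. We used analyticity of the metric in order to rotate the radial coordinate, and we do not know how far this assumption can be relaxed. It would also be interesting to find the smallest $v$ for which \eqref{eq:LRtype} holds in a black brane and to compare it with the butterfly velocity.

\end{document}
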